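\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Sc{\mathcal{S}}
\newcommand\KK{\mathcal{K}}
\newcommand\TT{\mathcal{T}}
\newcommand\UU{\mathcal{U}}
\newcommand\OO{\mathcal{O}}
\newcommand\BB{\mathcal{B}}
\newcommand\eps{\epsilon}
\newcommand\pf{\noindent{\bf Proof}\ }
\newcommand\epf{\hfill$\Box$\medskip}

\begin{document}
\title{Tight Frames and Orthonormal Wavelets\\ in the Schwartz Space of a Stratified Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every stratified Lie group, and for every dilation parameter $a>1$, we construct an exactly tight wavelet frame with a single Schwartz generator. It is a correction of the nearly tight frame of Geller and Mayeli. We also construct orthonormal bases of Schwartz wavelets. For a lattice compatible with the grading, such a basis exists if and only if $a$ is rational. If the dilation preserves the lattice, then $a^Q-1$ wavelets suffice, where $Q$ is the homogeneous dimension.
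\end{abstract}

\section{Introduction}

Let $G$ be a stratified group of homogeneous dimension $Q$, with sub-Laplacian $L$. Given $a>1$, a discrete set $\Gamma\subset G$ and $\psi\in L^2(G)$, consider the wavelet system
\[
\psi_{j,\gamma}(x)=a^{-jQ/2}\psi(\gamma^{-1}[a^{-j}x]),\qquad j\in\ZZ,\ \gamma\in\Gamma .
\]
Geller and Mayeli (\cite{GM}, Theorem 1.3) treated $\psi=Lf(L)\delta$, where $f\in\Sc(\RR^+)$. They proved that, under Daubechies' criterion, $\psi$ generates a frame for $b\Gamma$ whenever $\Gamma$ is a lattice and $b$ is small. As $a\to1$, with $b$ chosen after $a$, they bounded the ratio of the frame bounds by $1+O((a-1)^2|\log(a-1)|)$.

We show that the ratio can be made exactly $1$ within the Schwartz space. We work with \emph{grids}, defined below. Every lattice is a grid, and every stratified group contains grids. In section 5 we prove:

\begin{theorem}\label{T:1}
Let $\Gamma$ be a grid and $0\ne f\in\Sc(\RR^+)$. Put $F(\lambda)=\lambda f(\lambda)$ and $\psi=F(L)\delta$.\\
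(a) Suppose $F$ satisfies Daubechies' criterion for $a$. Then for all sufficiently small $b>0$ there is $\theta^{a,b}\in\Sc(G)$, with all moments vanishing, such that $\psi+\theta^{a,b}$ generates a tight frame for $b\Gamma$.\\
(b) There are $a_0>1$ and $b_0>0$ such that, for $1<a<a_0$ and $0<b<b_0$, one can choose $\theta^{a,b}$ so that each of its Schwartz seminorms is $O((a-1)^N+b^N)$ for every $N$.\\
(c) In the same range, $\psi$ itself generates a frame for $b\Gamma$, and the ratio of its optimal frame bounds is $1+O((a-1)^N+b^N)$ for every $N$.
\end{theorem}

In (b) and (c) no relation between $a$ and $b$ is required. The same construction gives:

\begin{corollary}\label{C:1}
For every grid $\Gamma$ and every $a>1$, there is a real, band-limited $\psi\in\Sc(G)$ such that $\sum_{j,\gamma}|\langle u,\psi_{j,\gamma}\rangle|^2=\|u\|_2^2$ for all $u\in L^2(G)$.
\end{corollary}

The next question is whether the redundancy can be removed too, that is, whether $G$ has an analogue of Meyer's basis. In sections 6 and 7 we prove:

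\begin{theorem}\label{T:2}
Let $\Gamma$ be a lattice subgroup of $G$, and let $a>1$.\\
(a) If $a\Gamma\subset\Gamma$, there is an orthonormal wavelet basis generated by $a^Q-1$ real Schwartz functions with all moments vanishing. It comes from a multiresolution analysis with one Schwartz scaling function.\\
(b) If $\Gamma$ is graded and $a$ is rational, there is an orthonormal wavelet basis generated by finitely many band-limited Schwartz functions.\\
(c) If $a$ is irrational, no finite set of Schwartz functions generates an orthonormal wavelet basis.
\end{theorem}

Thus, \emph{for a graded lattice, orthonormal Schwartz wavelets exist exactly when $a$ is rational}. Also, every stratified group which has a lattice has a dyadic orthonormal basis of Schwartz wavelets (see section 8). On the three-dimensional Heisenberg group, for example, we obtain one with $15$ generators.

Our terminology is as follows.
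\begin{itemize}
\item Let $\mathfrak g=V_1\oplus\cdots\oplus V_m$ be the Lie algebra. Let $X_1,\dots,X_n$ be a basis such that each $V_j\oplus\cdots\oplus V_m$ is spanned by a final segment $X_k,\dots,X_n$. The set
\[
\Gamma=\{\exp(t_1X_1)\cdots\exp(t_nX_n):t\in\ZZ^n\}
\]
is called a \emph{grid}. It need not be a subgroup. By Mal'cev's theory (\cite{CG}, Chapter 5), every lattice has this form.
\item A lattice $\Gamma$ is \emph{graded} if each $V_j$ is spanned by $V_j\cap\log\Gamma$.
\item We put $m_F(\lambda)=\sum_{j\in\ZZ}|F(a^{2j}\lambda)|^2$. \emph{Daubechies' criterion} is the condition $\inf_{\lambda>0}m_F(\lambda)>0$.
\item A function is \emph{band-limited} if it lies in the spectral subspace of $L$ of a compact subset of $(0,\infty)$.
\item Functions $\psi^1,\dots,\psi^r$ \emph{generate} a frame or basis if $\{\psi^l_{j,\gamma}\}_{l,j,\gamma}$ is a frame or basis of $L^2(G)$.
\end{itemize}

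\section{Earlier Work on Tight Frames and Wavelet Bases}

On $\RR^n$, Corollary \ref{C:1} is classical \cite{DGM}. It rests on the fact that products of functions with bounded spectrum again have bounded spectrum. Geller and Pesenson \cite{GP} used the same principle on compact homogeneous manifolds. It is not available for $L$.

On non-abelian stratified groups, the constructions known to us give up tightness, or the Schwartz property, or the finite set of generators.
\begin{itemize}
\item The Schwartz frames of \cite{GM} and of F\"uhr and Mayeli \cite{FM} are not shown to be tight.
\item Mayeli \cite{Ma} and Oussa \cite{Ou} found tight wavelet frames on the Heisenberg group and on certain two-step groups. These are of Shannon type, built from sharp frequency cutoffs.
\item Lemari\'e \cite{Le} constructed orthonormal spline wavelets, whose smoothness is arbitrarily high but finite.
\item Auscher and Hyt\"onen \cite{AH} constructed H\"older continuous orthonormal bases on spaces of homogeneous type. These do not in general consist of translates and dilates of finitely many functions.
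\end{itemize}

The Euclidean models for Theorem \ref{T:2} are due to Meyer \cite{Me} for $a=2$, and to Auscher \cite{Au} for rational $a$ on $\RR$. Bownik \cite{Bo2} treated rational matrices on $\RR^n$. For irrational $a$ on $\RR$, non-existence is due to Chui and Shi \cite{CS} and Bownik \cite{Bo1}, and our proof of (c) ends with a disjoint-support argument of their type.

Several of our tools are borrowed. Sum rules, the cascade algorithm and the transfer operator are standard; see Lawton \cite{La1} and Cohen and Daubechies \cite{CD}, and \cite{La2} for refinement equations on Lie groups. In section 7 we allow many scaling functions and pass to sublattices, as Bownik does in \cite{Bo2}. In place of his local Fourier bases we use a theorem of Orfanos \cite{Or} on $C^*$-algebras. Projections in $C^*$-algebras were used to build wavelets by Packer and Rieffel \cite{PR}, and to build smooth coherent frames for nilpotent groups by B\'edos, Enstad and van Velthoven \cite{BEV}. Our main new steps are the two inductions on the dimension, Propositions \ref{P:exact} and \ref{P:mask}.

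\section{Notation}

We follow \cite{FS} and \cite{GM}. We identify $G$ with $\mathfrak g$, write $0$ for the identity, and write $rx$ for the dilate of $x$. The Carnot--Carath\'eodory norm $|x|$ is symmetric, subadditive and homogeneous. The degree of a polynomial is its homogeneous degree. Put
\[
T_xf(y)=f(x^{-1}y),\quad f_r(x)=r^{-Q}f(r^{-1}x),\quad \tilde f(x)=\overline{f(x^{-1})},\quad Df(x)=a^{Q/2}f(ax).
\]
Then $\psi_{j,\gamma}=D^{-j}T_\gamma\psi$, $T_xD=DT_{ax}$, $F(L)D=DF(a^2L)$ and $F(L)u=u*F(L)\delta$. Also $\RR^+=[0,\infty)$, and $\|\cdot\|$ is the operator norm between Hilbert spaces.

Fix a grid $\Gamma$ with its basis. Let $G_k=\exp\,{\rm span}(X_k,\dots,X_n)$ and $G_{n+1}=\{0\}$, and let $\Gamma_k=\Gamma\cap G_k$. Each $G_k$ is a normal, dilation invariant subgroup. Dilation by $r$ acts on $G_k/G_{k+1}\cong\RR$ as multiplication by $r^{d_k}$, for a positive integer $d_k$. We normalize Haar measure on $G_k$ as $dt_k\cdots dt_n$. Dilates of functions on $G_k$ are formed with $Q_k=d_k+\dots+d_n$ in place of $Q$. When $\Gamma$ is a lattice, $\mathcal R$ is a bounded measurable set with $G=\bigsqcup_\gamma\gamma\mathcal R$; it has measure $1$.

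Let $L_1=L$. For $k>1$ let $L_k$ be a positive Rockland operator with real coefficients on the graded group $G_k$ (\cite{FR}, section 4.1). We use Hulanicki's theorem (\cite{Hu}; \cite{FR}, section 4.5):

\begin{theorem}
If $F\in\Sc(\RR^+)$, then $F(L_k)\delta\in\Sc(G_k)$.
\end{theorem}

The map $F\mapsto F(L_k)\delta$ is continuous, by the closed graph theorem. If $F$ vanishes near $0$, then $F(L_k)\delta\in L_k^j\Sc(G_k)$ for every $j$, so all its moments vanish. In particular, band-limited Schwartz functions have all moments vanishing.

A \emph{mollifier} is a real Schwartz function $\kappa$ with $\int\kappa p=p(0)$ for all polynomials $p$. Equivalently, $p*\kappa=p$ for all $p$. A \emph{cutoff} is a function $\chi\in C_c^\infty(\RR^+)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For a cutoff $\chi$, the function $w=\chi(L_k)\delta$ is a mollifier. Indeed $w-w_2$ has all moments vanishing, and $\int w=1$ because $\chi(tL_k)\to I$ strongly as $t\to0$.

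Finally, $\mathcal L$ is the space of all $f$ with $(1+|x|)^sf\in L^2(G)$ for every $s$. For a lattice $\Gamma$, $\Sc(\Gamma)$ is the convolution algebra of rapidly decreasing functions on $\Gamma$.

\section{Lemmas on Kernels and Riemann Sums}

Let $\Omega$ be one of the groups $G_k$, or a lattice with counting measure. For a kernel $K$ on $\Omega\times\Omega$, possibly matrix valued, and for $s\ge0$ and $0<\eps\le1$, let $\|K\|_{s,\eps}$ be the larger of
\[
\mathop{\rm ess\,sup}_x\int|K(x,y)|(1+\eps|y^{-1}x|)^s\,dy,\qquad
\mathop{\rm ess\,sup}_y\int|K(x,y)|(1+\eps|y^{-1}x|)^s\,dx .
\]
These are Banach algebra norms which dominate $\|K\|$, and for fixed $s$ they are equivalent. Let $\KK(\Omega)$ be the algebra on which they are all finite. For a function $w$ we likewise put $\|w\|_{s,\eps}=\int|w|(1+\eps|x|)^s$. By convexity, $(1+\eps r)^s\le1+\eps(1+r)^s$ for $s\ge1$. Hence
\begin{equation}\label{weights}
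\|K\|_{s,\eps}\to\|K\|_{0,1}\quad\text{as }\eps\to0,\qquad K\in\KK(\Omega).
\end{equation}

The following is a simple form of Wiener's lemma for groups of polynomial growth.

\begin{lemma}\label{L:wiener}
If $K\in\KK(\Omega)$ has a bounded kernel and $\|K\|<1$, then $\sum_{j\ge1}\|K^j\|_{s,1}<\infty$ for all $s$.
\end{lemma}
\pf By (\ref{weights}), $\|K^j\|_{s,1}\le C_sM^j$, where $M=1+\|K\|_{0,1}$ does not depend on $s$. The rows and columns of $K$ are bounded in $L^2$, so those of $K^j$ have $L^2$ norm at most $C\|K\|^{j-1}$. Splitting the integrals at $|y^{-1}x|=R\ge1$ gives
\[
\|K^j\|_{s,1}\le CR^{s+Q/2}\|K\|^{j-1}+C_{s+t}R^{-t}M^j .
\]
Take $R=\rho^j$, where $\rho>1$ and $\rho^{s+Q/2}\|K\|<1$. Then take $t$ with $\rho^t>M$. \epf

The Euler--Maclaurin formula gives, for rapidly decreasing $\omega$ on $\RR$ and $r\ge1$,
\begin{equation}\label{EM}
\Big|\eps\sum_{t\in\ZZ}\omega(\eps t)-\int\omega\Big|\le\eps^r\int|\omega^{(r)}| .
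\end{equation}
Here is its analogue for grids. We write $X^I$ for a word in the left-invariant fields $X_1,\dots,X_n$.

\begin{lemma}\label{L:sum}
For $\Phi\in\Sc(G)$, $0<b\le1$ and $N\ge1$,
\[
b^Q\sum_{\gamma\in\Gamma}|\Phi(b\gamma)|\le C\sum_I\|X^I\Phi\|_1,\qquad
\Big|b^Q\sum_{\gamma\in\Gamma}\Phi(b\gamma)-\int\Phi\Big|\le Cb^N\sum_I\|X^I\Phi\|_1 ,
\]
where the words have length at most $n$ and $N+n$ respectively.
\end{lemma}
\pf Put
\[
\ell_k(\Phi)=b^{d_1+\dots+d_k}\sum_{t\in\ZZ^k}\int_{G_{k+1}}\Phi\big([b(\exp t_1X_1\cdots\exp t_kX_k)]\,y\big)\,dy .
\]
Then $\ell_0$ is the integral and $\ell_n$ is the Riemann sum. Conjugation preserves $G_{k+1}$ and its Haar measure, so
\[
\omega(t):=\int_{G_{k+1}}\Phi(x\exp(tX_k)y)\,dy=\int_{G_{k+1}}\Phi(xy\exp(tX_k))\,dy .
\]
Thus differentiating $\omega$ replaces $\Phi$ by $X_k\Phi$. By (\ref{EM}) with $\eps=b^{d_k}$,
\[
|\ell_k(\Phi)-\ell_{k-1}(\Phi)|\le b^N\ell_{k-1}(|X_k^N\Phi|).
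\]
The case $r=1$ applies also to the Lipschitz function $|\Phi|$, and gives $\ell_k(|\Phi|)\le\ell_{k-1}(|\Phi|)+\ell_{k-1}(|X_k\Phi|)$. Iterating these two inequalities proves the lemma. \epf

\begin{lemma}\label{L:moll}
If $\kappa$ is a mollifier on $G$, then $\kappa_b*w-w=O(b^N)$ in $\Sc(G)$ for every $N$, uniformly for $0<b\le1$ and $w$ in a bounded subset of $\Sc(G)$.
\end{lemma}
\pf The map $y\mapsto T_yw$ is smooth from $G$ to $\Sc(G)$, and its derivatives grow polynomially in each seminorm. In $\kappa_b*w=\int\kappa(y)T_{by}w\,dy$, expand $T_{by}w$ in powers of $b$ by Taylor's formula. The coefficient of $b^i$ is a polynomial in $y$, homogeneous of degree $i$, so it contributes nothing for $i\ge1$. In each seminorm the remainder is $O(b^N(1+|y|)^C)$. \epf

\section{Proof of Theorem \ref{T:1} and Corollary \ref{C:1}}

Everything follows from one function whose translates can be sampled without error.

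\begin{proposition}\label{P:exact}
There are a mollifier $\kappa$ on $G$ and a cutoff $\chi$ such that
\begin{equation}\label{exact}
b^Q\sum_{\gamma\in\Gamma}|\langle u,T_{b\gamma}\kappa_b\rangle|^2=\|\chi(b^2L)u\|_2^2\qquad(u\in L^2(G),\ b>0).
\end{equation}
\end{proposition}
\pf For $f\in\Sc(G_k)$ and a set $H\subset G_k$ carrying a measure $dh$, let $A_H(f)$ be the operator on $L^2(G_k)$ with kernel
\[
\int_Hf(h^{-1}x)\overline{f(h^{-1}y)}\,dh .
\]
Its quadratic form is $u\mapsto\int_H|\langle u,T_hf\rangle|^2dh$. We give each point of $b\Gamma_k$ the mass $b^{Q_k}$. We prove the following by descending induction on $k$:

\medskip
\noindent$(*)_k$\quad There are a mollifier $\kappa$ on $G_k$ and a cutoff $\chi$ with $A_{\Gamma_k}(\kappa)=A_{G_k}(\kappa)=\chi(L_k)^2$.
\medskip

By dilation, $(*)_1$ gives (\ref{exact}). Let $\eta$ be the mollifier given by $(*)_{k+1}$; if $k=n$, let $\eta=\delta$. For small $b>0$ put $\eps=b^{d_k}$ and
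\[
H=\bigcup_{t\in\ZZ}\exp(\eps tX_k)G_{k+1}.
\]
This is a closed subgroup of $G_k$ containing $b\Gamma_k$. On each coset we use $\eps$ times the Haar measure of $G_{k+1}$. We regard $\eta_b$ as a measure on $G_k$ carried by $G_{k+1}$.

\medskip
\noindent\emph{Step 1. If $f=\eta_b*f^1$ with $f^1\in\Sc(G_k)$, then $A_{b\Gamma_k}(f)=A_H(f)$.}

For $h\in G_{k+1}$ we have $f(h^{-1}x)=\int_{G_{k+1}}\eta_b(h^{-1}z)f^1(z^{-1}x)\,dz$. The operators $A_{b\Gamma_{k+1}}(\eta_b)$ and $A_{G_{k+1}}(\eta_b)$ have the same kernel. Hence, for all $x,y\in G_k$,
\[
b^{Q_{k+1}}\sum_{h\in b\Gamma_{k+1}}f(h^{-1}x)\overline{f(h^{-1}y)}=\int_{G_{k+1}}f(h^{-1}x)\overline{f(h^{-1}y)}\,dh .
\]
Multiply $x$ and $y$ on the left by $[b(\exp tX_k)]^{-1}$, sum over $t\in\ZZ$, and multiply by $\eps$.

\medskip
\noindent\emph{Step 2. An approximate solution.}

Choose cutoffs $\chi,\chi_1$ with $\chi_1\chi=\chi$, and put $w=\chi_1(L_k)\delta$. Choose a real $g\in\Sc(\RR)$ such that $\hat g(\xi)=\int g(t)e^{-it\xi}dt$ equals $1$ near $0$ and is supported in $(-2\pi,2\pi)$. Let $g^\eps$ be the image of $g(t)\,dt$ under $t\mapsto\exp(\eps tX_k)$. Put
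\[
v=\eta_b*g^\eps*w,\qquad S=A_H(v),\qquad E=S-\chi_1(L_k)^2 .
\]
Then $v$ is a mollifier, and $v\to w$ in $\Sc(G_k)$ as $b\to0$. The operators $S$ and $E$ lie in $\KK(G_k)$, are real and self-adjoint, and commute with $T_h$ for $h\in H$.

We claim that $\|E\|_{0,1}\to0$ as $b\to0$. The operator $A_{G_k}(v)-\chi_1(L_k)^2$ is convolution with $\tilde v*v-\tilde w*w$, which tends to $0$ in $L^1$. Let $v'$ be the derivative of $v$ along the right-invariant field determined by $X_k$. Apply (\ref{EM}) with $r=1$, as in Lemma \ref{L:sum}. The kernel of $S-A_{G_k}(v)$ is then bounded by
\[
\eps\int_{G_k}\big(|v'(h^{-1}x)v(h^{-1}y)|+|v(h^{-1}x)v'(h^{-1}y)|\big)\,dh .
\]
So $\|S-A_{G_k}(v)\|_{0,1}\le2\eps\|v\|_1\|v'\|_1$, and the claim follows.

We also claim that $Ep=0$ for every polynomial $p$. Let $e_l$ be the character of $G_k$ which equals $e^{2\pi ilt/\eps}$ on $\exp(tX_k)G_{k+1}$. Since $v$ is a mollifier, Poisson summation gives
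\[
Sp=\int_Hp(h)T_hv\,dh=\sum_{l\in\ZZ}(e_lp)*v .
\]
Now $(e_lp)*\eta_b=e_lp$. For $l\ne0$ we have $(e_lp)*g^\eps=0$, because $\hat g$ vanishes near $2\pi l$. Hence $Sp=p=\chi_1(L_k)^2p$.

\medskip
\noindent\emph{Step 3. The correction.}

Fix $b$ so small that $(2+\|S\|_{0,1})\|E\|_{0,1}<1$. By (\ref{weights}), for each $s$ the same inequality holds in some norm $\|\cdot\|_{s,\eps'}$. In any such norm, the map
\[
Z\mapsto-\tfrac12(E+ZE+EZ+ZSZ)
\]
preserves the closed ball of radius $\|E\|_{s,\eps'}$ about $0$. It has Lipschitz constant at most $(1+\|S\|_{s,\eps'})\|E\|_{s,\eps'}<1$ there. So the iterates of $0$ converge, in all these norms, to some $Z\in\KK(G_k)$ with
\[
2Z+E+ZE+EZ+ZSZ=0 .
\]
Each iterate is real and self-adjoint, commutes with $T_h$ for $h\in H$, and annihilates polynomials. The same is therefore true of $Z$. Writing $P=\chi_1(L_k)^2$, we get
\[
(I+Z)S(I+Z)=P+Z(P-I)+(P-I)Z .
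\]
Since $(P-I)\chi(L_k)=0$, the operator $Y=\chi(L_k)(I+Z)$ satisfies $YSY^*=\chi(L_k)^2$.

\medskip
\noindent\emph{Step 4. Conclusion.}

The operator $Z$ preserves the $L^1$ spaces with polynomial weights, so $Y$ preserves $\Sc(G_k)$. Put $\kappa'=Yv$. All moments of $Zv$ vanish, so $\kappa'$ is a mollifier. Since $Y$ commutes with translations by $H$, we have $\kappa'=\eta_b*Y(g^\eps*w)$. By Step 1,
\[
A_{b\Gamma_k}(\kappa')=A_H(\kappa')=YSY^*=\chi(L_k)^2 .
\]
The operator $A_{G_k}(\kappa')$ is the average of the conjugates of $A_H(\kappa')$ by $T_{\exp tX_k}$, $0\le t\le\eps$. So it also equals $\chi(L_k)^2$. Hence $\kappa=(\kappa')_{1/b}$ satisfies $(*)_k$, with a dilate of $\chi$. \epf

\noindent{\bf Proof of Theorem \ref{T:1}}\ Let $\kappa,\chi$ be as in Proposition \ref{P:exact}, and put $\chi^b(\lambda)=\chi(b^2\lambda)$. Let $W\in\Sc(\RR^+)$ and $\phi=W(L)\kappa_b$. Apply (\ref{exact}) to $\overline W(L)D^ju$ and sum over $j$. This gives
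\begin{equation}\label{frameop}
b^Q\sum_{j,\gamma}|\langle u,\phi_{j,b\gamma}\rangle|^2=\langle m_{\chi^bW}(L)u,u\rangle .
\end{equation}
Recall that $L$ has trivial kernel in $L^2$, so only the values of $m_{\chi^bW}$ on $(0,\infty)$ matter.

For (a), Daubechies' criterion and the compactness of $[1,a^2]$ give a real $\zeta\in C_c^\infty(0,\infty)$ with $m_{\zeta F}>0$ on $(0,\infty)$. Let $b$ be so small that $\chi^b=1$ on the support of $\zeta$. Put $B=\sup m_F$ and
\[
\rho=\frac{B-m_{\chi^bF}}{m_{\zeta F}},\qquad W=F\sqrt{1+\zeta^2\rho}.
\]
The function $\rho$ is smooth and nonnegative on $(0,\infty)$, and $\rho(a^2\lambda)=\rho(\lambda)$. Hence $W-F\in C_c^\infty(0,\infty)$ and
\[
m_{\chi^bW}=m_{\chi^bF}+\rho\,m_{\zeta F}=B .
\]
By (\ref{frameop}), $\phi$ generates a tight frame. Moreover
\begin{equation}\label{theta}
\theta^{a,b}:=\phi-\psi=\kappa_b*(W-F)(L)\delta+(\kappa_b*\psi-\psi),
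\end{equation}
and both terms have all moments vanishing. This proves (a).

For (b), let $c=2\log a\le1$. For $\omega\in\Sc(\RR)$, Poisson summation gives
\[
c\sum_j\omega(t+jc)-\int\omega=\sum_{l\ne0}\hat\omega(2\pi l/c)e^{2\pi ilt/c}.
\]
The right side, and each of its derivatives in $t$, is bounded by $c^N$ times a Schwartz seminorm of $\omega$. Fix any real $\zeta\in C_c^\infty(0,\infty)$ with $\zeta F\not\equiv0$. We take for $\omega(t)$ the values at $e^t$ of $|F|^2$, of $|\zeta F|^2$, and of $|F|^2-|\chi^bF|^2$. These are Schwartz functions of $t$, since $F(0)=0$. Every seminorm of the third is $O(b^N)$. So there are constants $I_1,I_2>0$ with
\begin{equation}\label{poisson}
c\,m_F=I_1+O(c^N),\qquad c\,m_{\zeta F}=I_2+O(c^N),\qquad c\,(m_F-m_{\chi^bF})=O(b^N).
\end{equation}
These estimates are uniform in $\lambda$, and may be differentiated in $\log\lambda$. Thus the same $\zeta$ serves in (a) for all $a$ near $1$, and the bound on $b$ is independent of $a$. Also $\rho$ and its derivatives are $O(c^N+b^N)$ on the support of $\zeta$. So $W-F=O(c^N+b^N)$ in $\Sc(\RR^+)$. Now (b) follows from (\ref{theta}) and Lemma \ref{L:moll}.

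For (c), we use the subelliptic estimate $\|X^Iv\|_2\le C\|(1+L)^Kv\|_2$, valid for $K$ large in terms of $I$ \cite{Fo}. Lemma \ref{L:sum}, applied to $|v|^2$, then gives a $K$ with
\[
\Big|b^Q\sum_\gamma|v(b\gamma)|^2-\|v\|_2^2\Big|\le Cb^N\|(1+L)^Kv\|_2^2\qquad(v\in\Sc(G)).
\]
Take $v=\overline F(L)D^ju$ with $u\in\Sc(G)$, so that $v(b\gamma)=\langle u,\psi_{j,b\gamma}\rangle$, and sum over $j$. The first estimate in (\ref{poisson}) applies both to $F$ and to $(1+\lambda)^KF$. It yields
\[
\Big|c\,b^Q\sum_{j,\gamma}|\langle u,\psi_{j,b\gamma}\rangle|^2-I_1\|u\|_2^2\Big|\le C(c^N+b^N)\|u\|_2^2 .
\]
This extends to $u\in L^2$ by density, and proves (c). \epf

\noindent{\bf Proof of Corollary \ref{C:1}}\ Choose a real $W_0\in C_c^\infty(0,\infty)$ which is supported where $\chi=1$ and is positive on some interval $[\lambda_0,a^2\lambda_0]$. Use (\ref{frameop}) with $b=1$ and $W=W_0/\sqrt{m_{W_0}}$. \epf

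\section{Orthonormal Wavelets for Integer Dilations}

In this section $\Gamma$ is a lattice with $a\Gamma\subset\Gamma$, and $\nu=a^Q=[\Gamma:a\Gamma]$. We construct first a filter $h$ on $\Gamma$, and then its scaling function.

Let $\Lambda\subset\Gamma$ be a subgroup of finite index. Let $\OO(\Lambda)$ be the set of real $u\in\Sc(\Gamma)$ whose translates $T_\lambda u$, $\lambda\in\Lambda$, are orthonormal; equivalently, $(u*\tilde u)|_\Lambda=\delta$. We give it the $\ell^1$ topology. Let $\UU(\Lambda)$ be the group generated by the unitary operators $e^A$, where $A\in\KK(\Gamma)$ is real, skew-adjoint, and commutes with these $T_\lambda$.

\begin{lemma}\label{L:orbit}
The orbits of $\UU(\Lambda)$ in $\OO(\Lambda)$ are open, and hence also closed.
\end{lemma}
\pf We use the usual intertwiner of two nearby projections. For $u\in\OO(\Lambda)$, the map $J_uc=c*u$ is an isometry from $\ell^2(\Lambda)$ to $\ell^2(\Gamma)$, and $\|J_u-J_v\|\le\|u-v\|_1$. Put
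\[
W=J_vJ_u^*+(I-J_vJ_v^*)(I-J_uJ_u^*)\in\KK(\Gamma).
\]
Then $Wu=v$, $W^*v=u$, and $\|W-I\|\to0$ as $v\to u$. So for $v$ near $u$, the operator $U=W(W^*W)^{-1/2}$ is unitary and near $I$, and $Uu=v$. By Lemma \ref{L:wiener}, the power series for $(W^*W)^{-1/2}$ and for $\log U$ converge in $\KK(\Gamma)$. Hence $U\in\UU(\Lambda)$. \epf

We say that $u\in\Sc(\Gamma)$ satisfies the \emph{sum rules for $\Lambda$} if, for every polynomial $p$, the sum $\sum_{\gamma\in\Lambda x}u(\gamma)p(\gamma)$ is independent of $x\in\Gamma$. Such $u$ form a vector space. It is stable under left convolution by $c\in\Sc(\Lambda)$, since
\begin{equation}\label{module}
\sum_{\gamma\in\Lambda x}(c*u)(\gamma)p(\gamma)=\sum_{y\in\Lambda x}u(y)\sum_{\lambda\in\Lambda}c(\lambda)p(\lambda y),
\end{equation}
and the inner sum is a polynomial in $y$. The \emph{transfer operator} of $h\in\Sc(\Gamma)$ is
\[
\TT w(\gamma)=(h*w*\tilde h)(a\gamma).
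\]

\begin{proposition}\label{P:mask}
There is a real $h\in\Sc(\Gamma)$ such that:\\
(i) $h\in\UU(a\Gamma)\delta$;\\
(ii) $\sum h=\nu^{1/2}$, and $h$ satisfies the sum rules for $a\Gamma$;\\
(iii) if $w\in\Sc(\Gamma)$ has all moments vanishing and $\TT w=\lambda w$ with $\lambda\ne0$, then $w=0$.
\end{proposition}
\pf We use induction on $n=\dim G$. For $n=0$ take $h=\delta$.

Let $n\ge1$. The element $z=\exp X_n$ is central and generates $\Gamma_n$. Its dilate is $az=z^q$, where $q=a^m$ must be an integer, $q\ge2$. The group $G'=G/G_n$ is stratified. The image $\Gamma'$ of $\Gamma$ is a lattice with $a\Gamma'\subset\Gamma'$, of index $\nu/q$. Let $h'$ be a filter for $\Gamma'$ satisfying (i)--(iii), with transfer operator $\TT'$.

Let $\pi:\Gamma\to\Gamma'$ be the quotient map, and let $\sigma:\Gamma'\to\Gamma$ be the polynomial section given by $t_n=0$. Summation over fibres is a $*$-homomorphism $\pi_*:\ell^1(\Gamma)\to\ell^1(\Gamma')$. We write $\sigma_*$ for the map which transplants a function to $\sigma(\Gamma')$ and extends it by zero. Put $\Lambda=\pi^{-1}(a\Gamma')=(a\Gamma)\Gamma_n$. We identify functions $c$ on $\ZZ$ with functions on $\Gamma_n$, and write $\hat c(\xi)=\sum c(t)e^{-it\xi}$.

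\medskip
\noindent\emph{Step 1. There is $g_0\in\UU(\Lambda)\delta$ with $\pi_*g_0=h'$.}

Write $h'=e^{A_1'}\cdots e^{A_r'}\delta$, and let $A'$ be one of the exponents. Let $\rho$ run over representatives of $\Lambda\backslash\Gamma$. There is a unique $A_0\in\KK(\Gamma)$ which commutes with translations by $\Lambda$ and satisfies $A_0\delta_\rho=\sigma_*(A'\delta_{\pi\rho})$. Since $z$ is a central element of $\Lambda$,
\[
\sum_tA_0(x,yz^t)=\sum_tA_0(xz^t,y)=A'(\pi x,\pi y).
\]
So $A=(A_0-A_0^*)/2$ satisfies $\pi_*A=A'\pi_*$. Lift each exponent in this way, and put $g_0=e^{A_1}\cdots e^{A_r}\delta$.

\medskip
\noindent\emph{Step 2. There is $g\in\UU(\Lambda)\delta$ with $\pi_*g=h'$ which satisfies the sum rules for $\Lambda$.}

The function $\sigma_*h'$ satisfies these sum rules, because $p\circ\sigma$ is a polynomial whenever $p$ is. Fix a real even $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define $c_\eps\in\Sc(\ZZ)$ by $\hat c_\eps(\xi)=\beta(\xi/\eps)$ on $[-\pi,\pi]$, and put
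\[
g_\eps=c_\eps*\sigma_*h'+(\delta-c_\eps)*g_0 .
\]
All moments of $\delta-c_\eps$ vanish. So, by (\ref{module}), $g_\eps$ satisfies the sum rules for $\Lambda$. Also $\pi_*g_\eps=h'$.

We have $c_\eps(t)=\eps\check\beta(\eps t)$, where $\check\beta$ is the inverse Fourier transform on $\RR$. Thus $\|c_\eps\|_1$ is bounded and $\|T_zc_\eps-c_\eps\|_1\to0$ as $\eps\to0$. It follows that $\|c_\eps*d\|_1\to0$ for every $d\in\ell^1(\ZZ)$ with sum zero. The function $\sigma_*h'-g_0$ has sum zero on each coset of $\Gamma_n$. By dominated convergence, $g_\eps\to g_0$ in $\ell^1$.

Hence $k_\eps=(g_\eps*\tilde g_\eps)|_\Lambda$ tends to $\delta$ in $\ell^1$. Moreover $\pi_*k_\eps=(h'*\tilde h')|_{a\Gamma'}=\delta$. For small $\eps$, the binomial series defines $k_\eps^{-1/2}\in\Sc(\Lambda)$, by Lemma \ref{L:wiener}. Put $g=k_\eps^{-1/2}*g_\eps$. Then $g\in\OO(\Lambda)$, $\pi_*g=h'$, and $g$ satisfies the sum rules. As $\eps\to0$, $g\to g_0$. So $g\in\UU(\Lambda)\delta$ for small $\eps$, by Lemma \ref{L:orbit}.

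\medskip
\noindent\emph{Step 3. Definition of $h$, and proof of (i) and (ii).}

We place a Meyer filter on $\Gamma_n$. Fix $\xi_0$ with $\pi/q<\xi_0<2\pi/(q+1)$, and let $\Delta=[-\xi_0,\xi_0]$. Let $\omega_0\ge0$ be a smooth even function on $\RR/2\pi\ZZ$, supported in $\Delta$ and positive on $[-\pi/q,\pi/q]$. For $0\le s\le1$ put
\[
\omega_s=s+(1-s)\omega_0,\qquad
\hat\mu_s(\xi)=q^{1/2}\omega_s(\xi)\Big(\sum_{l=0}^{q-1}\omega_s(\xi+2\pi l/q)^2\Big)^{-1/2}.
\]
Then $\mu_s$ is a continuous path in $\OO(a\Gamma)$, and $\mu_1=\delta$. By Lemma \ref{L:orbit}, $\mu:=\mu_0$ lies in $\UU(a\Gamma)\delta$. Also $\hat\mu$ is supported in $\Delta$, and $\hat\mu(0)=q^{1/2}$. Define
\[
h=\mu*g .
\]
If $g=U\delta$ with $U\in\UU(\Lambda)\subset\UU(a\Gamma)$, then $h=U\mu$, because $U$ commutes with $T_z$. This proves (i). Also $\pi_*h=q^{1/2}h'$, so $\sum h=\nu^{1/2}$.

No point $2\pi l/q$ with $0<l<q$ lies in $\Delta$ modulo $2\pi$. So if $d\in\Sc(\ZZ)$ and $\hat d$ is supported in $\Delta$, then for every polynomial $p$ and every $t_0$,
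\begin{equation}\label{resid}
\sum_{t\equiv t_0\ ({\rm mod}\ q)}d(t)p(t)=q^{-1}\sum_td(t)p(t).
\end{equation}
The set of $t$ with $z^ty\in(a\Gamma)x$ is a residue class modulo $q$ if $y\in\Lambda x$, and is empty otherwise. Therefore
\[
\sum_{\gamma\in(a\Gamma)x}h(\gamma)p(\gamma)=q^{-1}\sum_{y\in\Lambda x}g(y)\sum_t\mu(t)p(z^ty).
\]
This is independent of $x$, by Step 2. So (ii) holds.

\medskip
\noindent\emph{Step 4. Proof of (iii).}

Let $w$ be as in (iii), and put $v=h*w*\tilde h$. Write $M_ru(x)=\sum_tt^ru(xz^t)$. We first show, by induction on $r\ge0$, that $M_rw=0$.

Suppose $M_iw=0$ for all $i<r$. Then $M_rw$ is constant on cosets of $\Gamma_n$, and defines an element of $\Sc(\Gamma')$ with all moments vanishing. Since $z$ is central, $M_r$ commutes with left and right translations. Hence, on $\Gamma'$,
\[
M_rv=q\,h'*M_rw*\tilde h' .
\]
Because $v$ has the factor $\mu$, (\ref{resid}) applies to each sequence $t\mapsto v(yz^t)$. So
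\[
\lambda M_rw(x)=\sum_tt^rv([ax]z^{qt})=q^{-r-1}M_rv(ax)=q^{-r}(\TT'M_rw)(\pi x).
\]
By (iii) for $h'$, $M_rw=0$.

Now put
\[
\Phi_u(\xi)=\sum_{x\in\sigma(\Gamma')}\Big|\sum_tu(xz^t)e^{-it\xi}\Big| .
\]
Since all $M_rw$ vanish, Taylor's formula gives $\Phi_w(\xi)\le C_r|\xi|^r$ for every $r$. The quantity $\Phi_u$ is unchanged by left or right translation of $u$, and $\Phi_{\mu*u}=|\hat\mu|\Phi_u$. So $\Phi_v\le C\Phi_w$, and $\Phi_v=0$ off $\Delta$. Next,
\[
\sum_tv(yz^{qt})e^{-it\xi}=q^{-1}\sum_{q\xi'\equiv\xi}\ \sum_tv(yz^t)e^{-it\xi'},
\]
where $\xi'$ runs over the $q$ solutions modulo $2\pi$. Dilation is injective on $\Gamma'$, so we obtain
\begin{equation}\label{flat}
|\lambda|\Phi_w(\xi)\le C\sum_{\xi'\in\Delta,\ q\xi'\equiv\xi}\Phi_w(\xi').
\end{equation}
If $\xi\in\Delta$, the only term is $\xi'=\xi/q$, since $(q+1)\xi_0<2\pi$. Iterating,
\[
\Phi_w(\xi)\le(C/|\lambda|)^j\,C_r\,|q^{-j}\xi|^r .
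\]
For large $r$ this tends to $0$ as $j\to\infty$. So $\Phi_w=0$ on $\Delta$, and then everywhere, by (\ref{flat}). Thus $w=0$. \epf

Fix such an $h$. The next lemma converts (iii) into a rate of decay.

\begin{lemma}\label{L:decay}
If $d\ge1$ and $w\in\Sc(\Gamma)$ annihilates all polynomials of degree less than $d$, then $\|\TT^jw\|_1\le Ca^{-j(d-1/2)}$.
\end{lemma}
\pf Let $p$ be a homogeneous polynomial of degree $k$. By the sum rules,
\[
\sum_\gamma\TT w(\gamma)p(\gamma)=\nu^{-1}\sum_{y\in\Gamma}(h*w*\tilde h)(y)p(a^{-1}y)=\sum_xw(x)p^\sharp(x),
\]
where, since $\sum h=\nu^{1/2}$,
\begin{equation}\label{sharp}
p^\sharp(x)=\nu^{-1}a^{-k}\sum_{\gamma,\gamma'}h(\gamma)\tilde h(\gamma')p(\gamma x\gamma')=a^{-k}p(x)+\text{terms of lower degree}.
\end{equation}

Let $\ell^1_s$ be the space of $w$ with $\|w\|_{s,1}<\infty$. Choose $\eps$ with $\|h\|_{s,\eps}\le2\|h\|_1$. Outside a finite set of $\gamma$ we have $(1+\eps|\gamma|)^s\le2a^{-s}(1+\eps|a\gamma|)^s$. So, in the norm $\|\cdot\|_{s,\eps}$, $\TT$ is the sum of a finite rank operator and an operator of norm at most $r_s=8\|h\|_1^2a^{-s}$. Fix $s\ge d$ with $r_s<a^{-d}$.

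Let $|\lambda|>a^{-d}$. On each $\ell^1_t$ with $t\ge s$, the operator $\lambda-\TT$ is then the sum of an invertible operator and one of finite rank. So its kernel and the kernel of its transpose have the same finite dimension. As $t$ increases, the first kernel can only shrink and the second can only grow. Hence the kernel is independent of $t$, and lies in $\Sc(\Gamma)$.

Let $E\subset\ell^1_s$ be the annihilator of the polynomials of degree less than $d$. It is closed, and it is $\TT$-invariant by (\ref{sharp}). It suffices to show that $\TT|_E$ has spectral radius at most $a^{-d}$. If not, let $\lambda$ be a point of largest modulus in its spectrum. Then there are unit vectors $w_i\in E$ with $(\lambda-\TT)w_i\to0$. By the decomposition of $\lambda-\TT$, a subsequence converges to an eigenvector $w\in E$, which lies in $\Sc(\Gamma)$. By (iii), $w$ has a nonzero moment. If $k\ge d$ is the least degree of such a moment, then (\ref{sharp}) gives $\lambda=a^{-k}$. This is a contradiction. \epf

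\noindent{\bf Proof of Theorem \ref{T:2} (a)}\ For a function $c$ on $\Gamma$ and $f\in\mathcal L$, write $c*f=\sum c(\gamma)T_\gamma f$. Put
\[
Sf=D(h*f),\qquad [f](\gamma)=\langle f,T_\gamma f\rangle .
\]
Then $[f]\in\Sc(\Gamma)$ and $[Sf]=\TT[f]$. For a polynomial $p$, restricted to $\Gamma$, the sum rules give
\begin{equation}\label{flatp}
p*Sf=D(p^\flat*f),\qquad p^\flat(y)=\nu^{-1}\sum_\gamma h(\gamma)\,p(a^{-1}[y\gamma^{-1}]).
\end{equation}
Here $p^\flat$ is a polynomial of degree at most that of $p$. We shall use the following fact twice.

\medskip
\noindent$(**)$\quad If $f\in\mathcal L$, $d\ge1$, and $p*f=0$ for all $p$ of degree less than $d$, then $\|(1+|x|)^sS^jf\|_2\le C_sa^{-jd/5}$ for every $s$.
\medskip

Indeed $\sum\overline{p(\gamma)}[f](\gamma)=\langle f,p*f\rangle=0$ for these $p$. So Lemma \ref{L:decay} gives
\[
\|S^jf\|_2=(\TT^j[f](0))^{1/2}\le Ca^{-jd/4}.
\]
Using the weights $(1+\eps|x|)^t$ with $\eps$ small, we also get $\|(1+|x|)^tS^jf\|_2\le C_t(2\|h\|_1)^j$ for every $t$. Now $(**)$ follows from H\"older's inequality, on taking $t/s$ large.

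\medskip
\noindent\emph{The scaling function.} Let $f$ be the indicator function of $\mathcal R$. Then $[f]=\delta$ and $1*f=1$. By (i), $\TT\delta=\delta$, so $[S^jf]=\delta$. By (\ref{flatp}), $1*S^jf=1$. Thus $(**)$ applies to $Sf-f$ with $d=1$. Hence $S^jf$ converges in $\mathcal L$ to a real function $\phi$ with
\[
S\phi=\phi,\qquad[\phi]=\delta,\qquad1*\phi=1,\qquad\int\phi=1 .
\]

\noindent\emph{Each $p*\phi$ is a polynomial.} The space $E=\{p*\phi:\deg p\le d\}$ is finite dimensional and invariant under translations by $\Gamma$. By (\ref{flatp}), $E\subset DE$, so $E=DE$. Therefore $E$ is invariant under translations by the dense set $\bigcup_ja^{-j}\Gamma$, and so by all of $G$. Thus every right-invariant differential operator $Y$, acting on distributions, preserves $E$. In particular $E\subset C^\infty$. If $Y$ is homogeneous of degree $k$, then $D^{-1}YD=a^kY$. Conjugation by $D$ has only finitely many eigenvalues on ${\rm End}(E)$, so $Y|_E=0$ once $k$ is large. By Taylor's formula along one-parameter subgroups, $E$ consists of polynomials.

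\medskip
\noindent\emph{$\phi$ is a Schwartz function.} Let $w$ be a mollifier on $G$, and let $\theta=w_{1/a}-w$. Then
\[
\phi=\phi*w+\sum_{j\ge0}\phi*\theta_{a^{-j}}\quad\text{in }L^2 .
\]
Let $X$ be a left-invariant differential operator, homogeneous of degree $k$. Since $S\phi=\phi$,
\[
X(\phi*\theta_{a^{-j}})=a^{jk}S^j(\phi*X\theta).
\]
All moments of $X\theta$ vanish, so $p*(\phi*X\theta)=(p*\phi)*X\theta=0$ for every $p$. Thus $(**)$ applies to $\phi*X\theta$ with any $d$. Taking $d>5k$, we get $X\phi\in\mathcal L$. By the Sobolev embedding, $\phi\in\Sc(G)$.

\medskip
\noindent\emph{The wavelets.} Let $\mathcal V$ be the closed span of the $T_\gamma\phi$. By (i), $h=U\delta$ for some $U\in\UU(a\Gamma)$. Let $\rho_0=0,\rho_1,\dots,\rho_{\nu-1}$ represent $a\Gamma\backslash\Gamma$, and put
\[
\psi^l=D\big((U\delta_{\rho_l})*\phi\big)\in\Sc(G).
\]
These functions are real, and $\psi^0=\phi$. The vectors $T_{a\gamma}U\delta_{\rho_l}=U\delta_{[a\gamma]\rho_l}$ form an orthonormal basis of $\ell^2(\Gamma)$. So the $T_\gamma\psi^l$ form an orthonormal basis of $D\mathcal V$. In particular $\mathcal V\subset D\mathcal V$, and those with $l\ge1$ form an orthonormal basis of $D\mathcal V\ominus\mathcal V$.

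The projection $P$ onto $\mathcal V$ has kernel $\sum_\gamma\phi(\gamma^{-1}x)\phi(\gamma^{-1}y)$. This is $O((1+|y^{-1}x|)^{-Q-1})$ and has integral $1$ in $y$. As for any approximate identity, $D^jPD^{-j}$ tends strongly to $I$ as $j\to\infty$, and to $0$ as $j\to-\infty$. Hence the spaces $D^j\mathcal V$ form a multiresolution analysis, and $\psi^1,\dots,\psi^{\nu-1}$ generate an orthonormal basis.

Finally, if $\deg p\le d$, then the polynomial $p*\phi$ is $O((1+|x|)^d)$, so it has degree at most $d$. The map $p\mapsto p*\phi$ is injective, since $\langle p*\phi,T_\gamma\phi\rangle=p(\gamma)$. So every polynomial has the form $p*\phi$, and is therefore orthogonal to $\psi^l$ for $l\ge1$. \epf

\section{Rational and Irrational Dilations}

Let $\Gamma$ be a lattice. Let $\Lambda$ be a lattice commensurable with $\Gamma$, and let $\phi^1,\dots,\phi^k\in\mathcal L$. We call
\[
J:\ell^2(\Lambda)^k\to L^2(G),\qquad Jc=\sum_{l,\lambda}c_l(\lambda)T_\lambda\phi^l ,
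\]
a \emph{synthesis operator}, and we call it \emph{smooth} if its generators $\phi^l$ are Schwartz functions. It is also a synthesis operator for any subgroup of finite index in $\Lambda$, with proportionally more generators. We pass to such subgroups without comment.

If $J$ is smooth and $\|J^*J-I\|<1$, then by Lemma \ref{L:wiener}, $J(J^*J)^{-1/2}$ is a smooth isometric synthesis operator with the same range. We call this \emph{normalizing} $J$.

Choose a decreasing sequence $\Lambda_i$ of normal subgroups of finite index in $\Gamma$, such that every subgroup of finite index contains one of them. Their intersection is trivial, since $\Gamma$ is residually finite. We use the following result.

\begin{theorem}[Orfanos \cite{Or}]\label{T:or}
Let $\Gamma$ be a countably infinite amenable group, and let $\Lambda_i$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Then $\mathcal C=C(\varprojlim\Gamma/\Lambda_i)\rtimes\Gamma$ is simple, has real rank zero and stable rank one, and has a unique tracial state $\tau$. If $p,q$ are projections in a matrix algebra over $\mathcal C$ and $\tau(p)<\tau(q)$, then $p$ is Murray--von Neumann equivalent to a subprojection of $q$.
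\end{theorem}

Being simple, $\mathcal C$ is isomorphic to the $C^*$-algebra on $\ell^2(\Gamma)$ generated by the right translations and the indicator functions of the cosets of the $\Lambda_i$. Write $L^2(G)=\ell^2(\Gamma)\otimes L^2(\mathcal R)$. Let $\BB$ be the tensor product of $\mathcal C$ with the compact operators on $L^2(\mathcal R)$, and write $\tau$ also for $\tau\otimes{\rm Tr}$. By standard facts (\cite{BP}; \cite{Bl}, section 6.5), Theorem \ref{T:or} gives:
\begin{enumerate}
\item[(B1)] Each self-adjoint element of $\BB$ is a limit of self-adjoint elements with finite spectrum.
\item[(B2)] Nonzero projections in $\BB$ have finite positive trace. If $\tau(p)<\tau(q)$, then $p$ is equivalent to a subprojection of $q$.
\item[(B3)] If $p,q\le e$ are projections in $\BB$ and $p\sim q$, then $e-p\sim e-q$.
\end{enumerate}

Let $\BB_0$ be the vector space of all products $J_1J_2^*$, where $J_1,J_2$ are smooth synthesis operators with the same domain. \emph{Its closure is $\BB$.} Indeed, for $\Lambda=\Lambda_i$ and one generator $\phi$, we have $\|J\|\le\sum_\gamma\|\phi\|_{L^2(\gamma\mathcal R)}$. So the closed span is unchanged if we use generators of the form $\delta_\gamma\otimes f$ instead. For these, $J_1J_2^*$ is the indicator of a coset times a right translation, tensored with a rank one operator. Such operators span a dense subspace of $\BB$.

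Also $e^{-L}\in\BB$. In fact, convolution with a Schwartz function is a sum of right translations by $\gamma\in\Gamma$, tensored with Hilbert--Schmidt operators whose norms decrease rapidly in $\gamma$.

\medskip
\noindent{\bf Proof of Theorem \ref{T:2} (b)}\ Let $\mathcal H_s$ be the spectral subspace of $L$ for $[0,s]$, so that $D\mathcal H_s=\mathcal H_{a^2s}$. In the first two steps we find a smooth isometric synthesis operator $J$ whose range $\mathcal V$ satisfies
\begin{equation}\label{sandwich}
\mathcal H_1\subset\mathcal V\subset\mathcal H_{a^2}.
\end{equation}

\noindent\emph{Step 1. An approximate solution.}

Fix $1<s_1<s_2<a^2$. Choose cutoffs $\chi_1,\chi_2$ such that $\chi_1$ is $1$ on $[0,1]$ and $0$ on $[s_1,\infty)$, while $\chi_2$ is $1$ on $[0,s_2]$ and $0$ on $[a^2,\infty)$. Write $\chi_i(\lambda)=f_i(e^{-\lambda})$, where $f_i\in C(\RR)$ is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

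Let $\eps>0$ be small. By homogeneity, the spectrum of $e^{-L}$ is $[0,1]$. So (B1) gives a self-adjoint $A\in\BB$ with finite spectrum, such that $\|f_i(A)-\chi_i(L)\|<\eps$ and the spectrum of $A$ meets $(e^{-s_2},e^{-s_1})$. Let $p_i\in\BB$ be the spectral projection of $A$ for $[e^{-s_i},\infty)$. Then $p_1\le p_2$ and $\tau(p_1)<\tau(p_2)$. Also $p_1f_1(A)=f_1(A)$ and $f_2(A)p_2=p_2$. So every projection $p$ with $p_1\le p\le p_2$ satisfies
\begin{equation}\label{approx}
\|(I-p)\chi_1(L)\|<\eps,\qquad\|(I-\chi_2(L))p\|<\eps .
\end{equation}

Let $J_e$ be a synthesis operator for $\Lambda_i$ with $k$ orthonormal generators supported in $\mathcal R$. It is an isometry, and the projection $e=J_eJ_e^*\in\BB$ has trace $k/[\Gamma:\Lambda_i]$. Choose $i$ and $k$ with $\tau(p_1)<\tau(e)<\tau(p_2)$. By (B2), $p_1\sim e_1$ for some $e_1\le e$. By (B2) again, $e-e_1\sim p_3$ for some $p_3\le p_2-p_1$. Then $p=p_1+p_3$ satisfies (\ref{approx}), and there is $v\in\BB$ with $v^*v=e$ and $vv^*=p$.

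Take $v_0\in\BB_0$ with $\|v_0-v\|<\eps$, and put $J_0=\chi_2(L)v_0J_e$. This is a smooth synthesis operator with range in $\mathcal H_{a^2}$. It is within $2\eps$ of the isometry $vJ_e$, whose range projection is $p$.

\medskip
\noindent\emph{Step 2. The exact solution.}

Put $E=(I-J_0J_0^*)\chi_1(L)$. By (\ref{approx}), $\|E\|=O(\eps)$. The operator $E$ has a bounded kernel in $\KK(G)$, and commutes with translations by the lattice of $J_0$. Its range lies in $\mathcal H_{a^2}$, and it maps rapidly decreasing $L^1$ functions into $\Sc(G)$. By Lemma \ref{L:wiener} and the identity $(I-E)^{-1}=I+E(I-E)^{-1}$, the operator $(I-E)^{-1}$ preserves both $\Sc(G)$ and $\mathcal H_{a^2}$.

So $(I-E)^{-1}J_0$ is a smooth synthesis operator with range in $\mathcal H_{a^2}$, and it is within $O(\eps)$ of an isometry. Its range contains $\mathcal H_1$, because $(I-E)u=J_0J_0^*u$ for $u\in\mathcal H_1$. Normalizing it gives $J$ and (\ref{sandwich}).

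\medskip
\noindent\emph{Step 3. The wavelets.}

By (\ref{sandwich}), $\mathcal V\subset D\mathcal V$. The space $\mathcal W=D\mathcal V\ominus\mathcal V$ lies in $\mathcal H_{a^4}\ominus\mathcal H_1$, and $L^2(G)=\bigoplus_jD^j\mathcal W$.

Since $\Gamma$ is graded and $a$ is rational, dilation by $a$ preserves the rational span of $\log\Gamma$. So it preserves the commensurability class of $\Gamma$ (\cite{CG}, section 5.1). Hence $DJ$ is a smooth isometric synthesis operator. Over a common lattice, if $J$ has $k$ generators, then $DJ$ has $a^Qk>k$. Split $DJ$ as $(J_1,J_2)$, where $J_1$ has $k$ generators.

The projections $JJ^*$ and $J_1J_1^*$ are equivalent in $\BB$, through $JJ_1^*$. Both lie below the projection onto $D\mathcal V$. By (B3), the projection $P$ onto $\mathcal W$ is equivalent to $J_2J_2^*$. So there is $w\in\BB$ such that $wJ_2$ is an isometry onto $\mathcal W$. Take $w_0\in\BB_0$ with $\|w_0-w\|<1/3$. Since $P\in\BB_0$, the operator $Pw_0J_2$ is a smooth synthesis operator. It maps into $\mathcal W$ and is within $1/3$ of $wJ_2$, so it maps onto $\mathcal W$. Normalizing it, we obtain band-limited Schwartz functions which generate an orthonormal wavelet basis for some lattice $\Lambda$ commensurable with $\Gamma$.

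It remains to return to $\Gamma$. Choose a basis $W_1,\dots,W_n$ of $\mathfrak g$ in $\bigcup_j(V_j\cap\log\Gamma)$, ordered by degree. Each element of $\Gamma$ has the form $\exp(r_1W_1)\cdots\exp(r_nW_n)$ with $r_i$ rational, and a power of each $\exp W_i$ lies in $\Lambda$. Since $\Gamma$ is finitely generated, $M\Gamma\subset\Lambda$ for some positive integer $M$. Pass to the subgroup $M\Gamma$, and replace each generator $\psi$ by $M^{Q/2}\psi(Mx)$. \epf

For the last part we use a special case of a theorem of Leibman \cite{Lb}: \emph{if $g_1,\dots,g_n\in G$, and the set $\{g_1^{t_1}\cdots g_n^{t_n}:t\in\ZZ^n\}$ has dense image in the torus $G/[G,G]\Gamma$, then it has dense image in $G/\Gamma$.} It implies that the product set $(r\Gamma)\Gamma$ is dense in $G$ for every irrational $r>0$.

\medskip
\noindent{\bf Proof of Theorem \ref{T:2} (c)}\ Suppose that $a$ is irrational and that $\psi^1,\dots,\psi^r\in\Sc(G)$ generate an orthonormal basis. For a linear functional $\xi$ on $\mathfrak g$ vanishing on $[\mathfrak g,\mathfrak g]$, put
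\[
\hat f(\xi)=\int f(x)e^{-i\xi(x)}dx,\qquad\omega(\xi)=\sum_l|\hat\psi^l(\xi)|^2 .
\]
For $j\ne0$, orthogonality says that $D^j\psi^k*\tilde\psi^l$ vanishes on $(a^{-j}\Gamma)\Gamma$. If $a^j$ is irrational, it therefore vanishes identically. Since $e^{-i\xi}$ is a character of $G$, we get
\begin{equation}\label{disjoint}
\omega(\xi)\,\omega(a^j\xi)=0\qquad\text{whenever $a^j$ is irrational.}
\end{equation}
Taking $j=1$ and $\xi=0$, we see that $\int\psi^l=0$ for all $l$.

We claim that for each $\xi\ne0$ there is a $j$ with $\omega(a^j\xi)>0$. Choose $\theta\in\Sc(G)$ with $\int\theta=0$ and $\hat\theta(\xi)\ne0$. If $w\in\Sc(G)$, then $\|T_yw-w\|_1\le C|y|$, and so $\|\theta_t*w\|_1\le Ct$. If also $\int w=0$, then by symmetry $\|\theta_t*w\|_1\le C/t$. So by Lemma \ref{L:sum},
\[
\sum_\gamma|\langle\theta,\psi^l_{j,\gamma}\rangle|\,\|\psi^l_{j,\gamma}\|_1
=\|\psi^l\|_1\sum_\gamma|(\theta_{a^{-j}}*\tilde\psi^l)(\gamma)|
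\le C\sum_I\|\theta_{a^{-j}}*X^I\tilde\psi^l\|_1\le Ca^{-|j|}.
\]
Thus the wavelet expansion of $\theta$ converges in $L^1$. If all the $\omega(a^j\xi)$ vanished, we would get $\hat\theta(\xi)=0$. This proves the claim.

Fix $\xi\ne0$. The integers $j$ with $a^j$ rational form a proper subgroup of $\ZZ$. For each coset $K$ of this subgroup, let $O_K$ be the set of $t>0$ such that $\omega(a^jt\xi)>0$ for some $j\in K$. These sets are open. They cover $(0,\infty)$ by the claim, and they are disjoint by (\ref{disjoint}). Multiplication by $a$ permutes them transitively, so none is empty. This contradicts the connectedness of $(0,\infty)$. \epf

\section{Remarks}
\begin{enumerate}
\item If $G$ has a lattice, then it has one which is preserved by every integer dilation. Indeed, $\mathfrak g$ then has a rational form. The graded algebra associated to the lower central series of this form is a graded rational form of $\mathfrak g$. So $\mathfrak g$ has a homogeneous basis with rational structure constants. After this basis is multiplied by a suitable integer, the group law has integer coefficients, and the integer points form the required lattice. Theorem \ref{T:2} (a) then applies for every integer $a\ge2$.

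\item Some questions are not settled here. The proof of Theorem \ref{T:2} (b) gives no bound on the number of generators, and we do not decide the case of rational $a$ and a lattice which is not graded. Geller and Mayeli note that their nearly tight frames exist for any discrete set which tiles $G$ with a bounded tile; our argument needs a grid. Finally, our constructions do not produce compactly supported generators.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Au} P. Auscher, \emph{Wavelet bases for $L^2(\RR)$ with rational dilation factor}, in Wavelets and Their Applications, Jones and Bartlett, 1992.
\bibitem{AH} P. Auscher and T. Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. 34 (2013), 266--296.
\bibitem{BEV} E. B\'edos, U. Enstad and J.T. van Velthoven, \emph{Smooth lattice orbits of nilpotent groups and strict comparison of projections}, arXiv:2107.13850.
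\bibitem{Bl} B. Blackadar, \emph{K-Theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.
\bibitem{Bo1} M. Bownik, \emph{On a problem of Daubechies}, Constr. Approx. 19 (2003), 179--190.
\bibitem{Bo2} M. Bownik, \emph{Meyer wavelets for rational dilations}, arXiv:2501.17448.
\bibitem{BP} L.G. Brown and G.K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991), 131--149.
\bibitem{CS} C.K. Chui and X. Shi, \emph{Orthonormal wavelets and tight frames with arbitrary real dilations}, Appl. Comput. Harmon. Anal. 9 (2000), 243--264.
\bibitem{CD} A. Cohen and I. Daubechies, \emph{A new technique to estimate the regularity of refinable functions}, Rev. Mat. Iberoamericana 12 (1996), 527--591.
\bibitem{CG} L. Corwin and F.P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications}, Cambridge University Press, 1990.
\bibitem{DGM} I. Daubechies, A. Grossmann and Y. Meyer, \emph{Painless nonorthogonal expansions}, J. Math. Phys. 27 (1986), 1271--1283.
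\bibitem{FR} V. Fischer and M. Ruzhansky, \emph{Quantization on Nilpotent Lie Groups}, Birkh\"auser, 2016.
\bibitem{Fo} G.B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.
\bibitem{FS} G.B. Folland and E.M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.
\bibitem{FM} H. F\"uhr and A. Mayeli, \emph{Homogeneous Besov spaces on stratified Lie groups and their wavelet characterization}, arXiv:1007.4041.
\bibitem{GM} D. Geller and A. Mayeli, \emph{Continuous wavelets and frames on stratified Lie groups I}, arXiv:math/0602201.
\bibitem{GP} D. Geller and I.Z. Pesenson, \emph{Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds}, arXiv:1002.3841.
\bibitem{Hu} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. 78 (1984), 253--266.
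\bibitem{La1} W. Lawton, \emph{Necessary and sufficient conditions for constructing orthonormal wavelet bases}, J. Math. Phys. 32 (1991), 57--61.
\bibitem{La2} W. Lawton, \emph{Infinite convolution products and refinable distributions on Lie groups}, Trans. Amer. Math. Soc. 352 (2000), 2913--2936.
\bibitem{Lb} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\ZZ^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005), 215--225.
\bibitem{Le} P.G. Lemari\'e, \emph{Base d'ondelettes sur les groupes de Lie stratifi\'es}, Bull. Soc. Math. France 117 (1989), 211--232.
\bibitem{Ma} A. Mayeli, \emph{Shannon multiresolution analysis on the Heisenberg group}, arXiv:0804.0245.
\bibitem{Me} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.
\bibitem{Or} S. Orfanos, \emph{Generalized Bunce--Deddens algebras}, Proc. Amer. Math. Soc. 138 (2010), 299--308; arXiv:0812.0184.
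\bibitem{Ou} V. Oussa, \emph{Shannon-like wavelet frames on a class of nilpotent Lie groups}, arXiv:1205.3978.
\bibitem{PR} J.A. Packer and M.A. Rieffel, \emph{Projective multi-resolution analyses for $L^2(\RR^2)$}, arXiv:math/0308132.
\end{thebibliography}
\end{document}
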